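\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\w}{\omega}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ffm}{\mathfrak{fm}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\SP}{\textup{(S)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{stp}{Nonmeasurable Steinhaus Problem}
\theoremstyle{definition}
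\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title{The Steinhaus Theorem without measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 28A05, 28C10, 22C05, 03D28}
\keywords{Haar measurable, Steinhaus Theorem, profinite group, compact loop, Turing ideal}

\begin{document}

\begin{abstract}
We define a continuous binary operation on the Cantor space and prove that, consistently, the product of any two sets of positive outer measure has nonempty interior. It follows that the Haar Measure Problem for compact loops is independent of ZFC, and so is its relative form for compact groups. In the same model, every proper Turing ideal has Hausdorff dimension zero. In particular, the existence of a nonnull Turing independent set is not provable. This answers a question of Kumar and Shelah.
\end{abstract}

\maketitle

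\section{Introduction}

By the Steinhaus Theorem, the product of two measurable sets of positive Haar measure in a compact group has nonempty interior. A measurable subgroup is therefore null or open. The \emph{Haar Measure Problem} asks whether each infinite compact group has a subgroup that is neither. Behind it lies a question that does not mention groups. Call a set \emph{nonnull} if its outer measure is positive.

\begin{stp}
Is there a continuous binary operation $*$ on the Cantor space such that $X*Y$ has nonempty interior for all nonnull sets $X$ and $Y$?
\end{stp}

The Haar Measure Problem was solved for abelian groups by Hewitt and Ross~\cite[Section~16.13(d)]{HR}, posed in general by Saeki and Stromberg~\cite{SS}, and reduced to metrizable profinite groups by Hern\'andez, Hofmann, and Morris~\cite{HHM}. Two set-theoretic arguments apply to all of these groups. Brian and Mislove~\cite{BM} assume that $\non(\cN)$, the least cardinality of a nonnull set, is smaller than the continuum $\fc$, and take the group generated by a small nonnull set. Prze\'zdziecki, Szewczak, and Tsaban~\cite{PST} assume an inequality $\non(\cN)\le\ffm(G)$ that follows from the Continuum Hypothesis. They add generators one at a time, and use the Fubini Theorem to keep a chosen element out of the subgroup. They conjectured that their inequality is provable, but Paolini and Shelah showed that it can fail~\cite{PS}. That result concerns the hypothesis, and leaves open whether the conclusions of these arguments hold in ZFC.

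The conclusions go well beyond the original problem. For example, the two arguments give a negative answer to the displayed problem. If $\non(\cN)<\fc$, then $X*Y$ may have cardinality less than $\fc$. Under the Continuum Hypothesis, there are nonnull sets $X$ and $Y$ such that $X*Y$ omits a given countable dense set of values with null fibers.

We prove that a positive answer is consistent, for an explicit computable operation (Theorem~\ref{thm:main}). The following assertions hold in our model.
\begin{enumerate}
\item There is a metrizable profinite group with an infinite closed subgroup that is contained in all dense nonmeasurable subgroups (Theorem~\ref{thm:group}).
\item There is an infinite compact metrizable loop, with a unique Haar measure, all of whose subloops are measurable (Theorem~\ref{thm:loop}).
\item Every proper Turing ideal has Hausdorff dimension zero. In particular, all Turing ideals are measurable (Theorem~\ref{thm:turing}).
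\end{enumerate}
Each of them fails when $\non(\cN)<\fc$, and is thus independent of ZFC. By~(1), what the arguments of~\cite{BM,PST} establish about compact groups cannot be proved outright. By~(2), the Haar Measure Problem becomes undecidable once the associative law is dropped. We make no claim about the original problem for groups.

As for~(3), Yu constructed in ZFC a nonmeasurable Turing antichain~\cite{Yu}. Kumar and Shelah constructed a nonmeager Turing independent set, and asked whether a nonnull one must exist~\cite{KuSh}. There is one under the Continuum Hypothesis, and there is none in our model. Wang recently proved that the dimension of a Turing ideal is always $0$ or $1$~\cite{Wang}. By~(3), it is consistent that the second case occurs only for the ideal of all reals.

The closest earlier consistency results are those of Miller~\cite{Mil} and Corazza~\cite{Cor}. In their models, every set of reals of cardinality $\fc$ maps continuously onto the unit interval. The map there depends on the set, whereas the algebraic applications require a map that is fixed in advance. Our reflection argument follows theirs. Our forcing is a tree forcing with norms, of a familiar kind~\cite[Chapter~7]{BJ}; for covering norms and rapid reading, see Kellner and Shelah~\cite{KeSh}. The new ingredient is a property, stated in terms of finite colorings, that survives the iteration and that a concentration inequality converts into a statement about almost every real.

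\section{The main theorem}\label{sec:main}

A natural number is identified with the set of its predecessors, and \emph{almost all $j$} means all but finitely many $j$. The Cantor space $\Cantor$ carries its usual metric and measure. Let $a_0:=2$, and define recursively
\[
r_j:=4a_j^{\,j+1},\qquad b_j:=2^{r_j},\qquad n_j:=r_j^2,\qquad d_j:=p_j-1,\qquad
a_{j+1}:=a_j\cdot b_j^{(r_j^{d_j})},
\]
where $p_j$ is the least prime greater than $2^{n_j}$. Then
\[
j+2\le a_j,\qquad a_0a_1\dotsm a_j\le b_j,\qquad b_j^{\,j+1}<2^{n_j}\le d_j<2^{n_j+1},\qquad b_j^{\,j+1}=2^{o(n_j)}.
\]
Let $D_j:=\{1,\dotsc,d_j\}$. A \emph{table} of level $j$ is a function from $D_j$ to $2$. A \emph{list} of level $j$ is a subset of $D_j$ with at most $b_j^{\,j+1}$ elements. For $x\in\prod_j2^{D_j}$ and $y\in\prod_jD_j$, define
\[
x[y]:=\bigl(x_0(y_0),x_1(y_1),\dotsc\bigr)\in\Cantor .
\]

\begin{defn}
A set $X\sub\prod_j2^{D_j}$ is \emph{thick} if there is a number $\ell$ with the following property: Whenever each $B_j$ consists of at most a $2^{-b_j}$ fraction of the tables of level $j$, there is $x\in X$ with $x_j\notin B_j$ for all $j\ge\ell$.

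A set $Y\sub\prod_jD_j$ is \emph{wide} if, whenever each $\varphi_j$ is a list of level $j$, there is $y\in Y$ with $y_j\notin\varphi_j$ for almost all $j$.

The principle \SP{} asserts that the set $X[Y]:=\set{x[y]}{x\in X,\ y\in Y}$ has nonempty interior whenever $X$ is thick and $Y$ is wide.
\end{defn}

\begin{lem}\label{lem:dim}
Let $Y\sub\Cantor$ have positive Hausdorff dimension, let $m_0<m_1<\dotsb$, and let $k_j=2^{o(m_j)}$. There is $\ell$ such that, for all sets $U_j\sub2^{m_j}$ with $|U_j|\le k_j$, some $y\in Y$ has $y\rest m_j\notin U_j$ for all $j\ge\ell$.
\end{lem}

\begin{proof}
For some $s>0$, the $s$-dimensional Hausdorff content of $Y$ is positive. Take $\ell$ such that $\sum_{j\ge\ell}k_j2^{-sm_j}$ is smaller than this content.
\end{proof}

\begin{exam}\label{exm:star}
For $x\in\Cantor$, let $\hat x$ be the sequence of tables obtained by cutting $x$ into consecutive blocks of lengths $d_0,d_1,\dotsc$. For $y\in\Cantor$, let $\tilde y_j\in D_j$ be one plus the number with binary digits $y\rest n_j$. Define
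\[
x*y:=\hat x[\tilde y].
\]
This operation on $\Cantor$ is computable, and thus continuous. Since $\sum_j2^{-b_j}<\infty$, the map $x\mapsto\hat x$ sends nonnull sets to thick sets. By Lemma~\ref{lem:dim}, the map $y\mapsto\tilde y$ sends sets of positive dimension to wide sets. Thus, \SP{} implies that $X*Y$ has nonempty interior for all nonnull sets $X,Y\sub\Cantor$.
\end{exam}

Our forcing conditions will not be able to decide a coordinate $y_j$ of a new real at a small cost. They will be able to decide its color, under any one coloring of $D_j$ with $r_j$ colors. The next definition records this information.

\begin{defn}
A \emph{selector of level $j$} is a function $F$ that assigns to each coloring $\chi\colon D_j\to r_j$ a set of colors $F(\chi)\sub r_j$. Its \emph{width} is $\max_\chi|F(\chi)|$. A set $A\sub D_j$ \emph{satisfies} $F$ if
\[
\chi^{-1}[F(\chi)]\sub A\quad\text{for some coloring }\chi .
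\]
A \emph{selector of degree $k$} is a sequence $F=(F_0,F_1,\dotsc)$, where $F_j$ is a selector of level $j$ and width at most $a_j^k$.
\end{defn}

Unions and inclusions of selectors are understood pointwise. A set that satisfies a selector satisfies all smaller ones. The restriction $F\rest j$ has at most $a_j$ possible values. Each $y\in\prod_jD_j$ defines a selector $F^y$ of degree $0$, by $F^y_j(\chi):=\{\chi(y_j)\}$. A set satisfies $F^y_j$ if and only if it contains $y_j$.

\begin{lem}\label{lem:conc}
Let $F$ be a selector of level $j$ and width at most $r_j/4$. All but at most a $2^{-b_j}$ fraction of the tables $x$ of level $j$ have the following property: For each $i\in2$, there is a set $\Psi\sub D_j$ with $|\Psi|\le2b_j$ such that $x^{-1}(i)\cup\Psi$ satisfies $F$.
\end{lem}

\begin{proof}
We first prove an inequality, by Talagrand's induction method~\cite{Tal}. Let $D$ be a finite set. Let $\nu$ be the distribution of a random subset of $D$ that contains each point independently with probability $1/4$, and let $H$ be a uniformly random subset of $D$. For a nonempty family $\cA$ of subsets of $D$, let $\rho(H,\cA):=\min_{A\in\cA}|A\sm H|$. We claim that
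\begin{equation}\label{eq:tal}
\mathbb{E}\,2^{\rho(H,\cA)}\le1/\nu(\cA).
\end{equation}
This is clear for $D=\emptyset$. Otherwise, fix $e\in D$, and consider the families
\[
\cA':=\set{A\sm\{e\}}{A\in\cA},\qquad \cA'':=\set{A\in\cA}{e\notin A}
\]
of subsets of $D\sm\{e\}$. Denote their measures there by $\beta$ and $t\beta$, respectively. Then $0\le t\le1$ and $\nu(\cA)\le(3t+1)\beta/4$. Let $H':=H\sm\{e\}$. If $e\in H$, then $\rho(H,\cA)=\rho(H',\cA')$. If $e\notin H$, then $\rho(H,\cA)\le1+\rho(H',\cA')$, and also $\rho(H,\cA)\le\rho(H',\cA'')$ when $t>0$. By the inductive hypothesis,
\[
\nu(\cA)\cdot\mathbb{E}\,2^{\rho(H,\cA)}\le\frac{(3t+1)\bigl(1+\min\{2,1/t\}\bigr)}{8}.
\]
For $t\le1/2$, the numerator is at most $15/2$. For $1/2\le t\le1$, it equals $3t+4+1/t\le8$. This proves~\eqref{eq:tal}.

By enlarging $F$, we may assume that all sets $F(\chi)$ have exactly $r_j/4$ elements. Some set of colors $v$ is the value of $F$ on at least a $2^{-r_j}$ fraction of the colorings. Let $\cA:=\set{\chi^{-1}[v]}{F(\chi)=v}$. Every member of $\cA$ satisfies $F$. For a uniformly random $\chi$, the set $\chi^{-1}[v]$ has distribution $\nu$, and thus $\nu(\cA)\ge2^{-r_j}$. By~\eqref{eq:tal} and Markov's inequality, the fraction of tables $x$ with $\rho(x^{-1}(i),\cA)>2b_j$ for some $i\in2$ is at most $2\cdot2^{r_j-2b_j}\le2^{-b_j}$.
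\end{proof}

We turn to the forcing. For a family $\cX$ of lists of level $j$, let $\|\cX\|$ be the least cardinality of a subset of $D_j$ that is contained in no member of $\cX$. It follows from the definition that
\begin{equation}\label{eq:norm}
\|\cX\cup\cX'\|\le\|\cX\|+\|\cX'\|,\qquad
\|\set{A\in\cX}{\Psi\sub A}\|\ge\|\cX\|-|\Psi|
\end{equation}
for all $\Psi\sub D_j$. The family of all lists of level $j$ has norm $b_j^{\,j+1}+1$.

A \emph{node} of length $j$ is a sequence of lists of levels $0,\dotsc,j-1$. There are at most $a_j$ such nodes. Let $T$ be a nonempty tree of nodes, with no maximal elements. For $t\in T$, let $\suc_T(t):=\set{A}{t^\frown A\in T}$, and let $T_t$ be the tree of nodes of $T$ that are comparable with $t$. The tree $T$ is \emph{$m$-large above $\ell$} if $\|\suc_T(t)\|\ge b_j^m$ for all $j\ge\ell$ and all $t\in T$ of length $j$.

\begin{defn}
The forcing notion $\bbQ$ consists of the trees $T$ such that, for each $m$, the tree $T$ is $m$-large above some $\ell$. Smaller trees are stronger. We write $S\le_\ell T$ if $S\sub T$ and the two trees have the same nodes of length $\ell$.
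\end{defn}

A generic filter determines a sequence of lists $\varphi=(\varphi_0,\varphi_1,\dotsc)$, the common branch of its members. A condition $S$ \emph{settles} an open dense set $\cO\sub\bbQ$ if $S_t\in\cO$ for all long enough $t\in S$. In this case, all stronger conditions settle $\cO$, too.

\begin{lem}\label{lem:fusion}
Let $T\in\bbQ$ be $(m+1)$-large above $\ell$, and let $\cO_0,\cO_1,\dotsc$ be open dense sets. There is a condition $S\le_\ell T$, $m$-large above $\ell$, that settles all of these sets.
\end{lem}

\begin{proof}
Consider first a single set $\cO$. Call a node $t\in T$ of length $j\ge\ell$ \emph{good} if some condition below $T_t$ is $m$-large above $j$ and settles $\cO$, and \emph{bad} otherwise. If the good successors of $t$ have norm at least $b_j^m$, then the union of their finitely many witnesses shows that $t$ is good. By~\eqref{eq:norm}, the bad successors of a bad node $t$ thus have norm at least $\|\suc_T(t)\|/2$. Hence, if $t$ is bad, there is a condition below $T_t$ in which all nodes extending $t$ are bad. Strengthen it to some $S'\in\cO$. For a long enough $s\in S'$, the condition $S'_s$ shows that $s$ is good, a contradiction. Thus, all nodes of length $\ell$ are good, and the union of their witnesses is as required.

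Apply this to $\cO_0$ to obtain $S^0$, and let $\ell_0:=\ell$. Given $S^n$, choose $\ell_{n+1}>\ell_n$ above which $S^n$ is $(m+n+2)$-large. Then choose $S^{n+1}\le_{\ell_{n+1}}S^n$ that is $(m+n+1)$-large above $\ell_{n+1}$ and settles $\cO_{n+1}$. In $S:=\bigcap_nS^n$, a node with length in $[\ell_n,\ell_{n+1})$ has the same successors as in $S^n$. Thus, $S$ is a condition with the required properties.
\end{proof}

Let $\dot F$ be a name for a selector. A condition $S$ \emph{reads $\dot F$ above $\ell$} if $S_t$ decides $\dot F\rest j$ for all $j\ge\ell$ and all $t\in S$ of length $j$.

\begin{lem}\label{lem:read}
Let $T\in\bbQ$ be $(m+2)$-large above $\ell$, let $\dot F$ be a name for a selector, and let $\cO$ be an open dense set. There is a condition $S\le_\ell T$, $m$-large above $\ell$, that settles $\cO$ and reads $\dot F$ above $\ell$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fusion}, there is $S^\ell\le_\ell T$, $(m+1)$-large above $\ell$, that settles $\cO$ and, for each $j$, the set of conditions deciding $\dot F\rest j$.

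Given $S^j$, choose $L>j$ such that $S^j_t$ decides $\dot F\rest j$ for all $t\in S^j$ of length $L$. Label these nodes by the decided values. There are at most $a_j$ labels. Proceed downwards, from length $L-1$ to length $j$. At each node, by~\eqref{eq:norm}, the successors with some one label carry at least a $1/a_j$ fraction of the norm. Give the node this label, and delete its other successors, together with their extensions. We obtain a condition $S^{j+1}\le_jS^j$ such that $S^{j+1}_t$ decides $\dot F\rest j$ for all of its nodes $t$ of length $j$.

Let $S:=\bigcap_jS^j$. A node of $S$ of length $i$ loses successors only at the steps $j\le i$. Its norm in $S^\ell$ is thus divided by at most $a_0\dotsm a_i\le b_i$. It follows that $S$ is a condition, and that it is $m$-large above $\ell$.
\end{proof}

Assume that $S$ reads $\dot F$ above $\ell$, where $\dot F$ is a name for a selector of degree $k$. Let $t\in S$ have length $j\ge\ell$. For each $A\in\suc_S(t)$, let $F^{t,A}$ be the value of $\dot F_j$ decided by $S_{t^\frown A}$. There are $b_j$ sets of colors. Thus, for each coloring $\chi$, there is a set of colors $F^t(\chi)$ with
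\[
\|\set{A\in\suc_S(t)}{F^{t,A}(\chi)=F^t(\chi)}\|\ge\|\suc_S(t)\|/b_j;
\]
take the lexicographically first one. The \emph{trace} of $\dot F$ on $S$ above $\ell$ is the selector whose $j$th term is the union of the selectors $F^t$ over all $t\in S$ of length $j$, for $j\ge\ell$, and is empty for $j<\ell$. It has degree $k+1$. Its purpose is the following immediate observation.

\begin{lem}\label{lem:trace}
In this situation, assume that $j\ge\ell$ and that a set $B\sub D_j$ satisfies the $j$th term of the trace. For each $t\in S$ of length $j$, the family of lists $A\in\suc_S(t)$ such that $B$ satisfies $F^{t,A}$ has norm at least $\|\suc_S(t)\|/b_j$.\qed
\end{lem}

Below, $N$ is a countable elementary submodel of $H(\theta)$, for a large regular $\theta$, that contains the forcing notion under discussion. The generic filter is denoted $\Gamma$. For a selector $F$ and a sequence $\eta$ of sets $\eta_j\sub D_j$, write $F\sqsubset_n\eta$ if $\eta_j$ satisfies $F_j$ for all $j\ge n$. The sequence $\eta$ \emph{covers} $N$ if, for each selector $F\in N$ of any degree, there is $n$ with $F\sqsubset_n\eta$. We do not assume that $\eta\in N$.

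\begin{lem}\label{lem:generic}
Assume that $\eta$ covers $N$. Let $\dot F\in N$ be a name for a selector of degree $k$, and let $T\in\bbQ\cap N$ be $3$-large above $\ell$ and read $\dot F$ above $\ell$. Assume that the trace $F'$ has $F'\sqsubset_\ell\eta$. Then there is an $N$-generic condition $S\le_\ell T$, $2$-large above $\ell$, that forces that $\eta$ covers $N[\Gamma]$ and $\dot F\sqsubset_\ell\eta$.
\end{lem}

\begin{proof}
Enumerate the open dense sets in $N$ as $\cO_1,\cO_2,\dotsc$. Each selector in $N[\Gamma]$ has a name in $N$ that is forced to be a selector of one fixed degree. Enumerate these names and take finite unions. We obtain names $\dot F=\dot F^0\sub\dot F^1\sub\dotsb$, each in $N$ and of a fixed degree $k_e$, such that every selector in $N[\Gamma]$ is forced to be contained in some $\dot F^e$.

Let $T^0:=T$ and $\ell_0:=\ell$. For $e\ge1$, we choose $\ell_e>\ell_{e-1}$ and a condition $T^e\le_{\ell_e}T^{e-1}$ in $N$ such that:
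\begin{enumerate}
\item $T^e$ is $(e+3)$-large above $\ell_e$, settles $\cO_e$, and reads $\dot F^e$ above $\ell_e$.
\item For all $j\ge\ell_e$, the set $\eta_j$ satisfies the $j$th term of the corresponding trace.
\end{enumerate}
To do so, fix $i_0>\ell_{e-1}$ above which $T^{e-1}$ is $(e+5)$-large. By Lemma~\ref{lem:read}, there is in $N$ a sequence of conditions $S^i\le_iT^{e-1}$, for $i\ge i_0$, that satisfy~(1) with $i$ in place of $\ell_e$. Let $E^i$ be the trace of $\dot F^e$ on $S^i$ above $i$, and let
\[
E_j:=\bigcup_{i_0\le i\le j}E^i_j .
\]
Since $j+1\le a_j$, the sequence $E$ is a selector of degree $k_e+2$. It belongs to $N$, so there is $\ell_e\ge i_0$ with $E\sqsubset_{\ell_e}\eta$. Let $T^e:=S^{\ell_e}$.

In the tree $\bigcap_eT^e$, a node $t$ of length $j\in[\ell_e,\ell_{e+1})$ has the same successors as in $T^e$. Keep only the successors $t^\frown A$ for which $\eta_j$ satisfies the value of $\dot F^e_j$ decided by $T^e_{t^\frown A}$. By Lemma~\ref{lem:trace}, they have norm at least $b_j^{e+2}$. The resulting tree $S\le_\ell T$ is therefore a condition, $2$-large above $\ell$.

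For each $e\ge1$ and each large enough $L$, the conditions $T^e_t$ with $t\in T^e$ of length $L$ belong to $\cO_e\cap N$, and are predense below $S$. Thus, $S$ is $N$-generic. It forces that $\eta_j$ satisfies $\dot F^e_j$ for $j\in[\ell_e,\ell_{e+1})$. Since the names increase, it forces that $\dot F^e\sqsubset_{\ell_e}\eta$ for all $e$.
\end{proof}

To iterate, we use Shelah's first preservation theorem~\cite[Section~XVIII.3]{Sh}, in the form proved by Goldstern and Kellner~\cite{GK}. Regard each selector as given together with a degree $k$, and code it in $\w^\w$ by $k$, followed by codes for its terms. The relations $\sqsubset_n$ are then arithmetical and increase with $n$. The set of all selectors is closed, and so is each set $\set{F}{F\sqsubset_n\eta}$. Every $N$ is covered by $(D_0,D_1,\dotsc)$. These are the standing assumptions of~\cite[Section~2]{GK}.

Let $c$ be a condition in a forcing notion $\bbP$, and let $\dot F^1,\dotsc,\dot F^s$ be names for selectors. Selectors $F^1,\dotsc,F^s$ \emph{interpret} these names under $c$ if there are conditions $c\ge c^0\ge c^1\ge\dotsb$ such that $c^i$ forces each $\dot F^u$ to have the same degree and the same first $i$ terms as $F^u$. The forcing notion $\bbP$ is \emph{preserving} if the following holds. Whenever $\eta$ covers $N$, and $N$ contains $c$, the names, and their interpretations, there is an $N$-generic condition below $c$ that forces that $\eta$ covers $N[\Gamma]$, and that
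\[
F^u\sqsubset_n\eta\quad\text{implies}\quad\dot F^u\sqsubset_n\eta
\]
for all $u$ and $n$.

\begin{thm}[{\cite[Theorem~2.4]{GK}}]\label{thm:GK}
A countable support iteration of proper preserving forcing notions has a dense subset that is preserving.
\end{thm}

\begin{lem}\label{lem:pres}
The forcing notion $\bbQ$ is proper and preserving.
\end{lem}

\begin{proof}
Consider data as in the definition. We may take the sequence $c^0,c^1,\dotsc$ in $N$. Let $\dot F\in N$ be a name for a selector of a fixed degree $k$ that $c^0$ forces to be the union of $\dot F^1,\dotsc,\dot F^s$.

Work in $N$. For each $i$, choose by Lemma~\ref{lem:read} a number $\ell(i)\ge i$ and a condition $S^i\le c^i$ that is $3$-large above $\ell(i)$ and reads $\dot F$ above $\ell(i)$. By restricting to a node, we may assume that $S^i$ has only one node of length $\ell(i)$. Then $S^i$ decides $\dot F\rest\ell(i)$. Let $E^i$ be the trace of $\dot F$ on $S^i$ above $\ell(i)$, with its first $\ell(i)$ terms replaced by the decided ones. The terms $E_j:=\bigcup_{i\le j}E^i_j$ form a selector $E\in N$ of degree $k+2$.

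Fix $i$ with $E\sqsubset_i\eta$, and apply Lemma~\ref{lem:generic} to $S^i$. We obtain an $N$-generic condition that forces that $\eta$ covers $N[\Gamma]$ and $\dot F\sqsubset_i\eta$. Being below $c^i$, it also forces that $\dot F^u\rest i=F^u\rest i$ for all $u$. The required implications follow. Properness is the case where there are no names and $\eta_j=D_j$ for all $j$.
\end{proof}

\begin{prop}\label{prp:hit}
In the ground model, let $X$ be a thick set and $\Delta$ be a dense subset of $\Cantor$. Let $\dot\bbP$ be a $\bbQ$-name for a preserving forcing notion, and let $\varphi$ be the sequence of lists added by $\bbQ$. The two-step iteration of $\bbQ$ and $\dot\bbP$ forces the following: For each $y\in\prod_jD_j$ with $y_j\notin\varphi_j$ for almost all $j$, there is $x\in X$ with $x[y]\in\Delta$.
\end{prop}

\begin{proof}
Assume that a condition $(T,\dot c)$ forces that $\dot y_j\notin\varphi_j$ for all $j\ge\ell$. It suffices to find $x\in X$, $z\in\Delta$, and a stronger condition that forces $x[\dot y]=z$.

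In the extension by $\bbQ$, take a decreasing sequence of conditions below $c$ that decide longer and longer initial segments of $\dot y$. Let $\dot y'$ be a $\bbQ$-name for the union of these segments. Then $T$ forces that $F^{\dot y'}$ interprets $F^{\dot y}$ under $\dot c$.

We may increase $\ell$, so assume that $\ell\ge1$, that $\ell$ witnesses the thickness of $X$, and that $T$ is $5$-large above $\ell$. Apply Lemma~\ref{lem:read} and restrict to a node. We may then assume instead that $T$ is $3$-large above $\ell$, reads $F^{\dot y'}$ above $\ell$, and has only one node of length $\ell$. Thus, $T$ decides $\dot y'\rest\ell$, say as $\tau$. Let $E^0$ be the trace of $F^{\dot y'}$ on $T$ above $\ell$. It has degree $1$.

Take $N$ that contains all of these objects, and enumerate its selectors as $E^0,E^1,\dotsc$. For $j\ge\ell$, let $F_j$ be the union of the terms $E^i_j$ such that $i\le j$ and the degree of $E^i$ is at most $j$. The width of $F_j$ is at most $(j+1)a_j^{\,j}\le r_j/4$. Since $X$ is thick, there is $x\in X$ such that, for all $j\ge\ell$, the table $x_j$ has the property in Lemma~\ref{lem:conc} with respect to $F_j$. Choose $z\in\Delta$ with $z(j)=x_j(\tau_j)$ for all $j<\ell$. Define
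\[
\eta_j:=x_j^{-1}(z(j))\cup\Psi_j ,
\]
where $\Psi_j:=\emptyset$ for $j<\ell$, and for $j\ge\ell$ the set $\Psi_j$ has at most $2b_j$ elements and is chosen so that $\eta_j$ satisfies $F_j$. Then $\eta$ covers $N$, we have $E^0\sqsubset_\ell\eta$, and $\tau_j\in\eta_j$ for $j<\ell$.

By Lemma~\ref{lem:generic}, there is a condition $S\le_\ell T$, $2$-large above $\ell$, that forces that $\eta$ covers $N[\Gamma]$ and that $\dot y'_j\in\eta_j$ for all $j$. At each node of $S$ of length $j\ge\ell$, keep only the lists that contain $\Psi_j$. By~\eqref{eq:norm}, the norm decreases by at most $2b_j$, which is at most half of its value. We obtain a condition $S'\le S$ that forces $\Psi_j\sub\varphi_j$ for all $j$.

Pass to an extension by a generic filter $\Gamma\sub\bbQ$ that contains $S'$. There, the model $N[\Gamma]$ is a countable elementary submodel of $H(\theta)$, it is covered by $\eta$, and $F^{y'}\sqsubset_0\eta$. Since $\bbP$ is preserving, some condition below $c$ forces that $F^{\dot y}\sqsubset_0\eta$, that is, $\dot y_j\in\eta_j$ for all $j$. It also forces that $\dot y_j\notin\Psi_j$ for all $j$. Thus, it forces that $x[\dot y]=z$.
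\end{proof}

Everything is now in place.

\begin{thm}\label{thm:main}
If ZFC is consistent, then so is ZFC together with \SP. In particular, it is consistent that $X*Y$ has nonempty interior for all nonnull sets $X,Y\sub\Cantor$.
\end{thm}

\begin{proof}
Over a model of the Continuum Hypothesis, iterate $\bbQ$ with countable support for $\w_2$ steps. Let $V_\alpha$ be the model obtained after $\alpha$ steps. We use the standard facts about such iterations of proper forcing notions of cardinality continuum~\cite{BJ,Sh}. The iteration has the $\aleph_2$-chain condition and preserves cardinals. For $\alpha<\w_2$, the model $V_\alpha$ satisfies the Continuum Hypothesis, and $V_{\w_2}$ is an extension of $V_\alpha$ by a countable support iteration of $\bbQ$. No new reals appear at stages of uncountable cofinality.

In $V_{\w_2}$, let $X$ be thick, with witness $\ell$, and let $Y$ be wide. Assume that $X[Y]$ has empty interior, and fix a countable dense set $\Delta\sub\Cantor$ disjoint from it. Fix also a name for $X$. For each $\beta<\w_2$, there is $\gamma<\w_2$ with the following two properties.
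\begin{enumerate}
\item For each sequence $(B_j)\in V_\beta$ as in the definition of thickness, some $x\in X\cap V_\gamma$ has $x_j\notin B_j$ for all $j\ge\ell$.
\item The first $\gamma$ steps of the iteration contain maximal antichains that decide membership in $X$ for all reals of $V_\beta$.
\end{enumerate}
For~(2), fix in the ground model $\aleph_1$ names that enumerate these reals, and an antichain for each name, and use the chain condition. Take an ordinal $\alpha<\w_2$ of cofinality $\w_1$ that is closed under $\beta\mapsto\gamma$, with $\Delta\in V_\alpha$. The set $X\cap V_\alpha$ belongs to $V_\alpha$, and is thick there.

By Lemma~\ref{lem:pres} and Theorem~\ref{thm:GK}, the model $V_{\w_2}$ is obtained from $V_\alpha$ by forcing with $\bbQ$, and then with a preserving forcing notion. Let $\varphi$ be the sequence of lists added by this copy of $\bbQ$. Since $Y$ is wide, there is $y\in Y$ with $y_j\notin\varphi_j$ for almost all $j$. By Proposition~\ref{prp:hit}, applied in $V_\alpha$, there is $x\in X\cap V_\alpha$ with $x[y]\in\Delta$, a contradiction. This proves \SP. The last assertion follows from Example~\ref{exm:star}.
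\end{proof}

\section{Groups, loops, and Turing ideals}\label{sec:app}

No further forcing is needed: The results of this section follow from \SP.

Let $G$ be a metrizable profinite group, and $Z$ be an infinite closed subgroup of $G$. The \emph{relative} Haar Measure Problem asks for a dense nonmeasurable subgroup of $G$ that does not contain $Z$. If $\non(\cN)<\fc$, a dense nonnull subgroup of cardinality less than $\fc$ will do. In the construction of Prze\'zdziecki, Szewczak, and Tsaban~\cite{PST}, the omitted element is only required to avoid a countable set, and so it can be taken in $Z$. Thus, the answer is positive whenever $\non(\cN)\le\ffm(G)$, and in particular under the Continuum Hypothesis. The following theorem shows that a hypothesis is necessary. It also implies the theorem of Paolini and Shelah~\cite{PS}.

\begin{thm}\label{thm:group}
There is a solvable metrizable profinite group $G$, with a closed central subgroup $Z\cong\bbZ_2^\w$, such that \SP{} implies that every dense nonnull subgroup of $G$ contains $Z$.
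\end{thm}

\begin{proof}
Fix $j$, and write $p:=p_j$. Identify the elements of the ring $\bbF_2[t]/(t^p-1)$ with their coefficient functions $\bbZ_p\to\bbF_2$. The ideal $I$ generated by $t-1$ consists of the functions with support of even cardinality. Thus, restriction to $D_j=\bbZ_p\sm\{0\}$ is a bijection from $I$ onto the set of tables of level $j$. Since $p$ is odd, the ring is a product of at most $p$ fields, and $I$ is the product of some of them. For $q\ne0$ in $\bbZ_p$, the element $t^q-1$ also generates $I$, and hence acts invertibly on $I$.

Let $W:=I^p\sub\bbF_2^{p^2}$, with the standard bilinear form. This form is invariant under multiplication by $t$. Let $K$ be the group $W\times W\times\bbF_2$, with
\[
(u,v,c)(u',v',c'):=(u+u',\,v+v',\,c+c'+\langle u,v'\rangle).
\]
Let $G_j:=K\rtimes\bbZ_p$, where the generator acts by $(u,v,c)\mapsto(tu,tv,c)$. The subgroup $Z_j:=\{0\}\times\{0\}\times\bbF_2$ is central. Consider the word
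\[
w(g_1,\dotsc,g_5):=\bigl[\,[g_1,g_2],\ g_5[g_3,g_4]g_5^{-1}\bigr].
\]
For $g_1,\dotsc,g_5\in G_j$, the commutators $[g_1,g_2]$ and $[g_3,g_4]$ lie in $K$. Let $(u,v)$ and $(u',v')$ be their images in $W\times W$, and let $q$ be the image of $g_5$ in $\bbZ_p$. The value of $w$ lies in $Z_j$, and equals
\[
\langle u,t^qv'\rangle+\langle v,t^qu'\rangle=\xi(q),\qquad\text{where}\quad
\xi:=\sum_{i<p}\bigl(u_i\overline{v'_i}+v_i\overline{u'_i}\bigr)\in I ,
\]
and the bar denotes the substitution of $t^{-1}$ for $t$.

Let $g_1,\dotsc,g_4$ be independent and uniform. With probability at least $1-2/p$, the elements $g_1$ and $g_3$ have nonzero images in $\bbZ_p$. Conditioned on this event, the tuple $(u,v,u',v')$ is uniform in $W^4$. Indeed, the commutator of $(h,q)$ and $(h',q')$ in $(W\times W)\rtimes\bbZ_p$ is $(1-t^{q'})h+(t^q-1)h'$. Given $u'$ and $v'$, the element $\xi$ is then uniform in the ideal generated by the $2p$ elements $\overline{u'_i},\overline{v'_i}$. This ideal is $I$, unless all of these elements vanish in one of the fields in $I$, which has probability at most $p2^{-2p}\le1/p$. It follows that $w$ maps $G_j^5$ onto $Z_j$, and that for each set $B$ of tables of level $j$,
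\begin{equation}\label{eq:unif}
\Pr(\xi\rest D_j\in B)\le|B|\,2^{-d_j}+3/p_j .
\end{equation}

Let $G:=\prod_jG_j$ and $Z:=\prod_jZ_j$, and identify $Z$ with $\Cantor$. Let $H$ be a dense nonnull subgroup of $G$. A measurable hull of $H$ is invariant, modulo null sets, under a dense set of translations. Thus, $H$ has full outer measure in $G$, and so does $H^4$ in $G^4$.

Each element of $H^4$ defines, coordinatewise, a sequence of tables $\xi\rest D_j$. Let $X$ be the set of these sequences. By~\eqref{eq:unif}, any $\ell$ with $\sum_{j\ge\ell}(2^{-b_j}+3/p_j)<1$ witnesses that $X$ is thick. Let $Y$ be the intersection of $\prod_jD_j$ with the image of $H$ in $\prod_j\bbZ_{p_j}$. The set $\prod_jD_j$ has positive measure there, and $\sum_jb_j^{\,j+1}/p_j<\infty$. By the Borel--Cantelli Lemma, the set $Y$ is wide.

We have $X[Y]\sub w[H^5]\sub H\cap Z$. By \SP, the subgroup $H\cap Z$ is open in $Z$. Since $H$ is dense and $w$ maps $G^5$ continuously onto $Z$, this subgroup is also dense in $Z$. Thus, $Z\sub H$.
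\end{proof}

Without associativity, we obtain a counterexample to the absolute form of the problem. A \emph{loop} is a set with a binary operation that has an identity element, and whose left and right translations are bijections. A \emph{subloop} is a nonempty subset closed under the operation and under left and right division. In a \emph{compact loop}, these three operations are continuous for a given compact Hausdorff topology. A \emph{Haar measure} is a Borel probability measure invariant under all translations.

\begin{thm}\label{thm:loop}
There is an infinite compact metrizable loop $L$, with a unique Haar measure, such that \SP{} implies that every subloop of $L$ is null or open.
\end{thm}

\begin{proof}
Let $C$ be the group $\bbZ_3^\w$, with its Haar measure $\mu$. Define $\beta\colon C\to\Cantor$ by cutting a sequence into blocks of lengths $1,2,3,\dotsc$ and recording the parity of the number of ones in each block. Since $\prod_{k\ge1}(1+3^{-k})<2$, the image of $\mu$ under $\beta$ is at most twice the usual measure. Thus, $\beta$ sends nonnull sets to nonnull sets. Let $\gamma\colon\Cantor\to C$ be a homeomorphism, and $f(x,y):=\gamma(\beta(x)*\beta(y))$. Under \SP, the set $f[X\times Y]$ has nonempty interior for all nonnull $X,Y\sub C$.

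Identify $C$ with $C^3$ by splitting the coordinates into three infinite sets. For $i,k\in\bbZ_3$, define measure-preserving homeomorphisms $\sigma_{ik}$ of $C$ by
\begin{gather*}
\sigma_{11}(x,y,z):=(y,z,x),\qquad\sigma_{12}(x,y,z):=(x,y,z+x),\\
\sigma_{21}(x,y,z):=(x,y,z+f(x,y)),
\end{gather*}
and let $\sigma_{ik}$ be the identity in all other cases.

The underlying space of $L$ is $C$. Let $0\circ0:=0$. Any other pair of elements has a unique presentation as concatenations $0^niu$ and $0^nkv$, with $i,k\in\bbZ_3$ not both zero and $u,v\in C$. Define
\[
(0^niu)\circ(0^nkv):=0^n\,(i+k)\,(\sigma_{ik}(u)+v).
\]
Let $L_n$ be the set of sequences that begin with $n$ zeros. The operation is continuous away from $(0,0)$, and also at $(0,0)$, since $L_n\circ L_n\sub L_n$. The element $0$ is an identity. A left or right translation by an element of $L_n\sm L_{n+1}$ agrees with the group translation outside $L_n$. Inside $L_n$, it permutes the three cosets of $L_{n+1}$ by measure-preserving homeomorphisms. Thus, $L$ is a loop and $\mu$ is a Haar measure. The divisions have closed graphs, and are therefore continuous. For $i\ne0$ we have $(iu)\circ(0v)=i(u+v)$. Hence, any Haar measure is invariant under addition on $L_1$, and is a translate of this restriction on the two other cosets. It is thus equal to $\mu$.

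Assume \SP, and let $M$ be a nonnull subloop. Let $n$ be maximal with $M\sub L_n$, and let $M_i:=\set{u\in C}{0^niu\in M}$. The coordinate that follows the first $n$ zeros defines a homomorphism from $L_n$ to $\bbZ_3$ that is nontrivial on $M$. Thus, all three sets $M_i$ are nonempty. Since $M$ is closed under the operation and both divisions, we have
\[
\sigma_{ik}(u)+M_k=M_{i+k}=\sigma_{ik}[M_i]+v
\]
for all $(i,k)\ne(0,0)$, $u\in M_i$, and $v\in M_k$. The case $k=0$ shows that $H:=M_0$ is a subgroup of $(C,+)$, and that each $M_i$ is a coset of $H$. It follows that each set $\sigma_{ik}[M_i]$ is a coset of $H$, too.

In particular, the automorphisms $\sigma_{11}$ and $\sigma_{12}$ preserve $H$. If $(x,y,z)\in H$, then $(0,0,x)=\sigma_{12}(x,y,z)-(x,y,z)\in H$. By cyclic symmetry, $H=J^3$ for a subgroup $J$ of $C$. Since $M$ is nonnull, so is $J$. Write $M_2=X\times Y\times Z$, a product of cosets of $J$. The third coordinates of the elements of $\sigma_{21}[M_2]$ lie in one coset of $J$, and include a translate of $f[X\times Y]$. Thus, $J$ has nonempty interior. It is therefore open, and so is $M$.
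\end{proof}

The Brian--Mislove argument applies to $L$: A nonnull set of cardinality less than $\fc$ generates a subloop of the same cardinality, which cannot be measurable. Thus, the existence of a nonmeasurable subloop of $L$ is independent of ZFC.

With three variables in place of two, positive outer measure can be weakened to positive dimension. The following proof uses the standard probabilistic construction of a sampler, and the idea of extracting randomness from a long block with the aid of a short one~\cite{NZ}.

\begin{prop}\label{prp:three}
There is a computable map $g\colon(\Cantor)^3\to\Cantor$ such that \SP{} implies that $g[X_0\times X_1\times Y]$ has nonempty interior for all sets $X_0,X_1,Y\sub\Cantor$ of positive Hausdorff dimension.
\end{prop}

\begin{proof}
Fix $j$, and write $d:=d_j$ and $b:=b_j$. Consider a function $f_j$ that assigns a table of level $j$ to each pair $(u,v)$ of binary strings of lengths $d^2$ and $b-1$. Let $B$ consist of at most a $2^{-b}$ fraction of the tables. Call $u$ \emph{bad} for $B$ if $f_j(u,v)\in B$ for at least $d^2+2$ strings $v$.

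If $f_j$ is chosen uniformly at random, then each $u$ is bad with probability at most $(2^{b-1}2^{-b})^{d^2+2}=2^{-d^2-2}$, independently of the others. Let $m:=2^d$. There are at most $2^m$ sets $B$. The probability that one of them has at least $m$ bad strings is at most
\[
2^m\cdot2^{d^2m}\cdot2^{-(d^2+2)m}<1 .
\]
We can thus find, by exhaustive search, a function $f_j$ such that each $B$ has fewer than $2^d$ bad strings. For $u,v,y\in\Cantor$, define
\[
f(u,v)_j:=f_j\bigl(u\rest d_j^2,\ v\rest(b_j-1)\bigr),\qquad g(u,v,y):=f(u,v)[\tilde y].
\]

By Example~\ref{exm:star}, it remains to show that $f[X_0\times X_1]$ is thick. We have $2^{d_j}=2^{o(d_j^2)}$. Since $d_j<2^{r_j^2+1}$ and $b_j=2^{r_j}$, we also have $d_j^2+2=2^{o(b_j-1)}$. Let $\ell$ be large enough for Lemma~\ref{lem:dim}, applied to $X_0$ with the first estimate and to $X_1$ with the second. Given sets $B_j$ as in the definition of thickness, choose $u\in X_0$ such that $u\rest d_j^2$ is not bad for $B_j$, for all $j\ge\ell$. Then choose $v\in X_1$ such that $f(u,v)_j\notin B_j$ for all $j\ge\ell$.
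\end{proof}

A \emph{Turing ideal} is a nonempty subset of $\Cantor$ that contains every real computable from finitely many of its members. A set is \emph{Turing independent} if none of its members is computable from finitely many other members.

\begin{thm}\label{thm:turing}
Assume \SP.
\begin{enumerate}
\item Every Turing ideal other than $\Cantor$ has Hausdorff dimension zero.
\item Every Turing independent set has Hausdorff dimension zero.
\item In a nonnull subset of $\Cantor$, each member is computable from two other members.
\end{enumerate}
\end{thm}

\begin{proof}
A set with nonempty interior contains a finite modification of every real.

(1) If an ideal $I$ has positive dimension, then its subset $g[I^3]$ has nonempty interior, by Proposition~\ref{prp:three}. Thus, $I=\Cantor$.

(2) Remove one point from the set. The remaining points generate an ideal that omits this point, and~(1) applies.

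(3) Let $z$ be a member of the set, and $X$ consist of the other members. By Example~\ref{exm:star}, there are $x,y\in X$ such that $x*y$ is a finite modification of $z$.
\end{proof}

Yu's nonmeasurable antichain~\cite{Yu} shows that two members cannot be replaced by one in~(3). By~(1), the principle \SP{} also implies that a transitive model of set theory whose reals have positive dimension contains all reals.

The results of~\cite{BM,PST} hold for measure and for Baire category alike. Ours do not. The nonmeager Turing independent set of Kumar and Shelah~\cite{KuSh} shows, in ZFC, that there is a proper nonmeager Turing ideal $I$. The set $I*I$ is contained in $I$, and thus has empty interior.

We end with two problems. The continuum in our model is $\aleph_2$, and the first $j$ digits of $x*y$ depend on a number of digits of $x$ and $y$ that grows like a tower of exponentials.

\begin{prob}
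Is \SP{} consistent with $\fc>\aleph_2$?
\end{prob}

\begin{prob}
Which moduli of continuity are possible for an operation that consistently solves the Nonmeasurable Steinhaus Problem?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, Wellesley, 1995.

\bibitem{BM} W. Brian and M. Mislove, \emph{Every infinite compact group can have a non-measurable subgroup}, Topology and its Applications \textbf{210} (2016), 144--146.

\bibitem{Cor} P. Corazza, \emph{The generalized Borel conjecture and strongly proper orders}, Transactions of the American Mathematical Society \textbf{316} (1989), 115--140.

\bibitem{GK} M. Goldstern and J. Kellner, \emph{New reals: Can live with them, can live without them}, Mathematical Logic Quarterly \textbf{52} (2006), 115--124. arXiv:math/0505471.

\bibitem{HHM} S. Hern\'andez, K. Hofmann, and S. Morris, \emph{Nonmeasurable subgroups of compact groups}, Journal of Group Theory \textbf{19} (2016), 179--189.

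\bibitem{HR} E. Hewitt and K. Ross, \emph{Abstract Harmonic Analysis I}, Springer, Berlin, 1963.

\bibitem{KeSh} J. Kellner and S. Shelah, \emph{Decisive creatures and large continuum}, Journal of Symbolic Logic \textbf{74} (2009), 73--104.

\bibitem{KuSh} A. Kumar and S. Shelah, \emph{Large Turing independent sets}, Proceedings of the American Mathematical Society \textbf{151} (2023), 355--367.

\bibitem{Mil} A. Miller, \emph{Mapping a set of reals onto the reals}, Journal of Symbolic Logic \textbf{48} (1983), 575--584.

\bibitem{NZ} N. Nisan and D. Zuckerman, \emph{Randomness is linear in space}, Journal of Computer and System Sciences \textbf{52} (1996), 43--52.

\bibitem{PS} G. Paolini and S. Shelah, \emph{On a cardinal invariant related to the Haar Measure Problem}, arXiv:1809.10442.

\bibitem{PST} A. Prze\'zdziecki, P. Szewczak, and B. Tsaban, \emph{The Haar Measure Problem}, Proceedings of the American Mathematical Society \textbf{147} (2019), 1051--1057.

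\bibitem{SS} S. Saeki and K. Stromberg, \emph{Measurable subgroups and nonmeasurable characters}, Mathematica Scandinavica \textbf{57} (1985), 359--374.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, Berlin, 1998.

\bibitem{Tal} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publications Math\'ematiques de l'IH\'ES \textbf{81} (1995), 73--205.

\bibitem{Wang} Y. Wang, \emph{A zero--one law for subrings of the reals closed under binary interleaving}, arXiv:2608.18955.

\bibitem{Yu} L. Yu, \emph{Measure theory aspects of locally countable orderings}, Journal of Symbolic Logic \textbf{71} (2006), 958--968.

\end{thebibliography}

\end{document}
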